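\documentclass[12pt]{article}
\usepackage[top=2.4cm,bottom=2.2cm,left=2.6cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short classification of the non-geometric distance-regular graphs of diameter at least $3$ with smallest eigenvalue at least $-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen, Yu, Liang, Choi and Markowsky determined the graphs in the title by a computer search. We give a shorter proof which needs no search. Its main tools are the trace of $A+3I$ and the integrality of one eigenvalue of $I+A+A_2$. Some small cases are read from the tables of Brouwer, Cohen and Neumaier, as in the original proof. We also show that the one undecided case of the classification is empty.
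\end{abstract}

\section{Introduction}

Root systems give a satisfactory description of the graphs with smallest eigenvalue at least $-2$ \cite{CGSS}. No comparable description is available for $-3$. For distance-regular graphs the problem has a geometric and a non-geometric part, and for diameter at least $3$ the second part was settled by Koolen, Yu, Liang, Choi and Markowsky \cite{KYLCM}. We give a new proof of their theorem.

\begin{thm}\label{main}
A non-geometric distance-regular graph with valency and diameter at least $3$ and smallest eigenvalue at least $-3$ is one of the following:
\begin{enumerate}[(a)]\itemsep0pt
\item the Odd graph $O_4$, with intersection array $\{4,3,3;1,1,2\}$;
\item the Sylvester graph, $\{5,4,2;1,1,4\}$;
\item the second subconstituent of the Hoffman--Singleton graph, $\{6,5,1;1,1,6\}$;
\item the Perkel graph, $\{6,5,2;1,1,3\}$;
\item the symplectic $7$-cover of $K_9$, $\{8,6,1;1,1,8\}$;
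\item the Coxeter graph, $\{3,2,2,1;1,1,1,2\}$;
\item the dodecahedron, $\{3,2,1,1,1;1,1,1,2,3\}$;
\item the Biggs--Smith graph, $\{3,2,2,2,1,1,1;1,1,1,1,1,1,3\}$;
\item the Wells graph, $\{5,4,1,1;1,1,4,5\}$;
\item the icosahedron, $\{5,2,1;1,2,5\}$;
\item the Doro graph, $\{10,6,4;1,2,5\}$;
\item the halved $6$-cube, $\{15,6,1;1,6,15\}$;
\item the Gosset graph, $\{27,10,1;1,10,27\}$;
\item the halved $7$-cube, $\{21,10,3;1,6,15\}$;
\item the Klein graph, $\{7,4,1;1,2,7\}$;
\item a graph with intersection array $\{9,6,1;1,2,9\}$;
\item the Doob graph with intersection array $\{9,6,3;1,2,3\}$;
\item a graph with intersection array $\{15,10,1;1,2,15\}$;
\item a graph with intersection array $\{18,12,1;1,2,18\}$.
\end{enumerate}
\end{thm}

{\bf Remark:} The condition on the valency is implicit in \cite{KYLCM}. It only removes the odd polygons, which are non-geometric and would otherwise have to be added to the list.

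{\bf Remark:} Case (s) is left open in \cite{KYLCM}. We show at the end of Section \ref{sec:proof} that it does not occur.

\medskip
The hardest case in \cite{KYLCM} is that of graphs with an induced quadrangle. There the authors quote the classification of the graphs with $k\le 2a_1+2$ from \cite{KP} and treat Taylor graphs separately. They then prove $D\le4$ and $a_1<100$ by case distinctions, and enumerate the remaining arrays by computer. We replace these steps by three observations.
\begin{itemize}\itemsep0pt
\item If $-3$ is an eigenvalue, then $(2a_1+8-b_1-2c_2)/c_2$ is an eigenvalue of an integer matrix. This essentially forces it to be $1$.
\item In \cite{KP,KYLCM}, lower bounds on multiplicities are combined with $\tr A^2$, which requires estimates for $\theta_1$. We use $\tr(A+3I)$ instead. This requires only the sum of the distinct eigenvalues, which can be read from the array, and it bounds $c_2$ directly.
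\item If $D=3$ and $-3$ is not an eigenvalue, then the smallest eigenvalue is irrational. Comparing it with its conjugates leaves only the Klein graph.
\end{itemize}
Diameter $3$ with $c_2\ge2$ is thus settled by hand. For $c_2=1$ we start as in \cite{KYLCM}, but an estimate of the spectral gap replaces the machine computations. No lemma of \cite{KYLCM} is assumed. We do still rely, as \cite{KYLCM} does, on the classifications for small valency, on known uniqueness and non-existence results for individual arrays, and (when $c_2=1$ or $D\ge4$) on the tables in \cite{BCN}. Some of these were originally obtained by computer.

Sections \ref{sec:comb} and \ref{sec:lin} contain the notation and the results that the proof quotes. Section \ref{sec:c1} treats $c_2=1$. Section \ref{sec:quad} bounds the parameters of graphs with an induced quadrangle, and Sections \ref{sec:D4} and \ref{sec:D3} determine these graphs. The pieces are assembled in Section \ref{sec:proof}.

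\section{Combinatorial preliminaries}\label{sec:comb}

We follow the terminology of \cite{BCN}. Throughout, $\G$ is a distance-regular graph with $v$ vertices, valency $k\ge3$, diameter $D\ge3$ and intersection numbers $a_i,b_i,c_i$. Its distinct eigenvalues are $k=\theta_0>\dots>\theta_D$, with multiplicities $m_0,\dots,m_D$, and \emph{we always assume $\theta_D\ge-3$}. We abbreviate
\[a=a_1,\qquad b=b_1,\qquad c=c_2 .\]
The set $\G_i(x)$ of vertices at distance $i$ from $x$ has size $k_i$, and $k_ib_i=k_{i+1}c_{i+1}$. The $b_i$ are non-increasing, the $c_i$ are non-decreasing, and $b_i\ge c_j$ if $i+j\le D$. The \emph{local graph} at $x$ is the graph induced on $\G_1(x)$. It is $a$-regular, and two non-adjacent vertices have at most $c-1$ common neighbours in it.

By the Delsarte bound \cite[Proposition 4.4.6]{BCN}, a clique has at most $1+k/|\theta_D|$ vertices. The graph $\G$ is \emph{geometric} if its edges can be partitioned into cliques of exactly this size. The following criterion is well known (cf.\ \cite[Proposition 9.8]{DKT}).

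\begin{lem}\label{lines}
Suppose that the edges of $\G$ are partitioned into cliques, each with more than $n$ vertices, and that every vertex lies in exactly $n$ of them. Then $\G$ is geometric.
\end{lem}
\begin{proof}
The vertex--clique incidence matrix $M$ has fewer columns than rows, and $MM^\top-nI$ is the adjacency matrix. Hence $\theta_D=-n$. The $n$ cliques on a vertex cover its $k$ neighbours, so all of them attain the Delsarte bound.
\end{proof}

We quote four classifications, keeping from each only the graphs with $D\ge3$ and $\theta_D\ge-3$.

\begin{thm}\label{known}
\begin{enumerate}[(i)]\itemsep0pt
\item {\rm\cite{BBS,BK}} If $k\le4$, then $\G$ is geometric or is one of (a), (f), (g), (h).
\item {\rm\cite{HNS}} If $(k,a)=(6,1)$, then $\G$ is geometric.
\item {\rm\cite[Proposition 6(iii)]{KP}} If $c\ge2$, $k\le6(a+1)$ and $\G$ has no induced quadrangle, then $\G$ is (j) or (k).
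\item {\rm\cite[Theorem 4.4.11]{BCN}} If $c\ge2$ and $\theta_1=b-1$, then $\G$ is a Hamming or Johnson graph, and so geometric, or is one of (k), (l), (m), (n), (q).
\end{enumerate}
\end{thm}

\begin{lem}\label{facts}
\begin{enumerate}[(i)]\itemsep0pt
\item {\rm\cite[Proposition 4.4.9, Theorem 5.2.1]{BCN}} If $\G$ has an induced quadrangle, then $\theta_1\le b-1$ and $c_i-b_i\ge c_{i-1}-b_{i-1}+a+2$ for $1\le i\le D$.
\item {\rm\cite[4.3.11]{BCN}} If $c_3=1$ and $a_2>a$, then any two vertices at distance $2$ lie in a unique induced strongly regular subgraph with valency $a_2+1$, $\lambda=a$ and $\mu=1$.
\item {\rm\cite[Corollary 5.9.7]{BCN}} If $b_i\le c_{i+1}$, then $D\le3i$.
\end{enumerate}
\end{lem}

Chapter 14 of \cite{BCN} lists the feasible arrays, with their spectra, of the primitive graphs with $D=3$ and $v\le1024$ and of the non-bipartite graphs with $D\ge4$ and $v\le4096$. We call such graphs \emph{small}. This is all that we take from the tables.

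\begin{thm}[{\cite[Chapter 14]{BCN}, \cite{F1,F2}}]\label{tables}
Let $\G$ be small, with $k\ge5$ and $\theta_D\ge-3$.
\begin{enumerate}[(i)]\itemsep0pt
\item If $c=1$ and $k\ge4(a+1)$, then $\G$ is (b), (d) or the Wells graph.
\item If $D\ge4$, then $c=1$.
\end{enumerate}
\end{thm}

Part (i) is the reading of the tables made in \cite[Section 4]{KYLCM}. The two further entries $\{5,4,3;1,1,2\}$ and $\{5,4,3,3;1,1,1,2\}$ were excluded by Fon-Der-Flaass \cite{F1,F2}. Part (ii) agrees with the outcome of the search in \cite[Section 9.2]{KYLCM}. As in \cite{KYLCM}, we use that the graphs (b)--(e), the Wells graph and the Klein graph are determined by their arrays (see \cite{BCN,CD,vD}).

If $k>3$, then $\G$ is not bipartite, so it is primitive or antipodal \cite[Theorem 4.2.1]{BCN}. For $D=3$, it is antipodal precisely when $b_2=1$ and $c_3=k$, and in that case \cite[p.~431]{BCN}
\begin{equation}\label{anti}
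\theta_2=-1,\quad m_2=k,\quad \theta_1+\theta_3=a-c,\quad \theta_1\theta_3=-k,\quad m_1\theta_1+m_3\theta_3=0 .
\end{equation}
Conjugate eigenvalues have equal multiplicities, so here $\theta_3$ can be irrational only if $a=c$.

\section{Linear algebraic preliminaries}\label{sec:lin}

We recall some material from \cite[Section 4.1]{BCN}. Write the distance-$i$ matrix as $A_i=v_i(A)$, where $A$ is the adjacency matrix. Put $w_i=v_0+\dots+v_i$, $F_i=c_1\cdots c_iw_i$ and $r_i=k-b_{i-1}-c_i$. Then
\[F_0=1,\qquad F_1=x+1,\qquad F_{i+1}=(x-r_{i+1})F_i-b_ic_iF_{i-1}.\]
So the $F_i$ are the characteristic polynomials of the leading principal submatrices of an irreducible symmetric tridiagonal matrix with diagonal $r_1,\dots,r_D$. The eigenvalues of this matrix are $\theta_1,\dots,\theta_D$. In particular all $r_i$, and all zeros of $F_i$ for $i<D$, lie strictly between $\theta_D$ and $\theta_1$. Evaluating at $-3$ gives the following.

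\begin{lem}\label{pivots}
The numbers $d_i=-F_i(-3)/F_{i-1}(-3)$ satisfy
\[d_1=2,\qquad d_{i+1}=k+3-b_i-c_{i+1}-b_ic_i/d_i .\]
We have $d_i>0$ for $i<D$, and $d_D\ge0$ with equality if and only if $\theta_D=-3$.
\end{lem}

From now on we put
\[h=b/2,\qquad d=d_2=a+4-c-h,\qquad g=r_3+3=k+3-b_2-c_3 .\]
Thus $2d$ and $g$ are positive integers, and
\begin{equation}\label{par}
a=h+c+d-4,\qquad k=3h+c+d-3=3(a+1)-(2c+2d-6),\qquad b_2c\le gd .
\end{equation}
The inequality $d>0$ is the valency bound of \cite[Section 3]{KYLCM}.

\begin{lem}\label{traces}
With all sums taken over $1\le i\le D$, the following hold.
\begin{enumerate}[(i)]\itemsep0pt
\item $\sum m_i(\theta_i+3)=2k+3(k_2+\dots+k_D)$ and $\sum(\theta_i+3)\ge2+h+d+g$.
\item $\sum m_i(k-\theta_i)(\theta_i-\xi)(\theta_i-\eta)=vk\bigl(b+(\xi+1)(\eta+1)\bigr)$ for all real $\xi,\eta$.
\item {\rm(cf.\ \cite[Theorem 3.6]{KPY})} $(\theta_1+1)(\theta_D+1)<-b$. In particular $\theta_1+1>h$.
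\end{enumerate}
\end{lem}
\begin{proof}
In (i), the first sum is $\tr(A+3I)-(k+3)$. The second is $\sum(r_i+3)$, whose terms are positive by Lemma \ref{pivots} and begin with $2$, $h+d$, $g$. Part (ii) holds because $(kI-A)(A+I)^j$ has trace $vk$, $0$, $vkb$ for $j=0,1,2$. For (iii), take $\xi=\theta_1$ and $\eta=\theta_D$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.4.4]{BCN}}]\label{terw}
Suppose that $\theta_i\ne\pm k$ and $m_i<k$. Then $i\in\{1,D\}$, and each local graph has the eigenvalue $-1-b/(\theta_i+1)$ with multiplicity at least $k-m_i$. Moreover, $b/(\theta_i+1)$ is an integer or $\theta_1$ and $\theta_D$ are algebraic conjugates.
\end{thm}

Finally, let $u_i=v_i(\theta_1)/k_i$. The vertices $x$ are represented by unit vectors $\bar x\in\mathbb R^{m_1}$, with $\langle\bar x,\bar y\rangle=u_i$ for $y\in\G_i(x)$ \cite[Proposition 4.4.1]{BCN}. Summing the eigenvalue equation over a ball of radius $i<D$ gives
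\begin{equation}\label{flux}
k_ib_i(u_i-u_{i+1})=(k-\theta_1)w_i(\theta_1)>0 .
\end{equation}

\section{The graphs with $c_2=1$}\label{sec:c1}

In this section $\G$ is non-geometric, $c=1$ and $k\ge5$. Each edge lies in a unique clique of size $a+2$, and each vertex lies in $n=k/(a+1)$ such cliques. Lemma \ref{lines} gives $a+2\le n$, and $2d\ge1$ gives $(n-3)(a+1)\le3$. By Theorem \ref{known}(ii), four cases remain.
\[
\begin{array}{c|cccc}
(k,a)&(5,0)&(6,0)&(8,1)&(12,2)\\\hline
k_2&20&30&48&108\\
d_3&8-2b_2-c_3&9-3b_2-c_3&11-2b_2-c_3&15-3b_2-c_3\\
b_2\text{ at most}&3&2&5&4
\end{array}
\]

\begin{lem}\label{c1small}
We have $v\le4096$, and $v\le553$ if $D=3$.
\end{lem}
\begin{proof}
The table gives $1+k+k_2\le121$, $k_3\le432$ and $k_3b_3\le1728$, which settles $D\le4$. If $b_3\le c_4$, then $k_i\le k_3$ for $i\ge3$, and $D\le9$ by Lemma \ref{facts}(iii), so $v\le121+7\cdot432$. Thus a counterexample has $v>4096$, $D\ge5$ and $b_2\ge b_3>c_4$. In particular $d_3,d_4>0$.

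\smallskip
\emph{Case $c_3=1$.} The subgraphs in Lemma \ref{facts}(ii) have valency $k-b_2$, which must be a multiple of $a+1$. So $(k-b_2,a)$ is one of $(2,0)$, $(3,0)$, $(4,0)$, $(4,1)$, $(6,1)$, $(9,2)$. The last four give irrational eigenvalues, which for $\mu=1$ occur only in the pentagon. For $(3,0)$ we have $k=5$, and the subgraphs on a vertex would form a Steiner triple system on its five neighbours, which is impossible. So $k=5$, $b_2=3$, $a_2=1$, and each path of length two lies in a unique pentagon. From $d_4=8-2b_3-c_4>0$ we get $c_4=1$.

Take a vertex $x$, an edge $yy'$ in $\G_2(x)$, a neighbour $z\in\G_3(x)$ of $y$, and the pentagon $zyy'z'w$. Since $c_3=a_2=c_4=1$, both $z'$ and $w$ lie in $\G_3(x)$. Let $xx_1x_2w$ be a path and $x_1x_2ww'y''$ a pentagon. Then $w'\in\G_3(x)$ and $y''\in\G_2(x)$. If $w'=z$, then $y''=y$, so the two pentagons coincide, although only the second meets $\G_1(x)$. Likewise $w'\ne z'$. Hence $a_3\ge3$, contradicting $b_3\ge2$.

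\smallskip
\emph{Case $c_3\ge2$.} Now $b_2\ge b_3\ge3$, so $d_3>0$ gives $k\in\{8,12\}$. If $k=8$, then $b_2=3$, since $b_2=4$ would give $c_3=2$, $d_3=1$ and $d_4=11-3b_3-c_4\le0$.

Let $w\in\G_3(x)$ and $y\in\G_1(x)\cap\G_2(w)$. As $c_3>c_2$, some $z\in\G_2(x)\cap\G_1(w)$ is not adjacent to $y$. The $u_i$ decrease, so the Cauchy--Schwarz inequality gives
\[u_2-u_3\le\langle\bar x-\bar y,\bar z-\bar w\rangle\le2(1-u_1).\]
By \eqref{flux} this says $(\theta_1+1)(\theta_1-a)-b\le2bb_2$. Hence $k-\theta_1>1.4$ for $k=8$, and $k-\theta_1>2.3$ for $k=12$.

Let $\varphi$ be $2$ on the ball of radius $2$ about $x$, $1$ on $\G_3(x)$, and $0$ elsewhere. Then
\[k_2b_2+k_3b_3=\varphi^\top(kI-A)\varphi\ge(k-\theta_1)\Bigl(\sum\varphi^2-\frac1v\bigl(\sum\varphi\bigr)^2\Bigr).\]
For $k=8$ we have $k_3\le72$ and $(\sum\varphi)^2/v<9$, so $144+3k_3\ge1.4(219+k_3)$. For $k=12$ we have $k_3\le216$ and $(\sum\varphi)^2/v<52$, so $432+4k_3\ge2.3(432+k_3)$. Both inequalities are false in the stated ranges.
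\end{proof}

\begin{prop}\label{c1}
If $\G$ is non-geometric, $c=1$ and $k\ge5$, then $\G$ is one of (b)--(e) or the Wells graph.
\end{prop}
\begin{proof}
By Lemma \ref{c1small} and Theorem \ref{tables}(i), we may assume that $\G$ is antipodal with $D=3$, so that \eqref{anti} applies. For $k=5$, $\theta_3$ is irrational although $a\ne c$. For $k=12$ we get $m_1=351/7$. The values $k=6$ and $k=8$ give (c) and (e).
\end{proof}

\section{Bounds for the graphs with an induced quadrangle}\label{sec:quad}

\emph{In Sections \ref{sec:quad}--\ref{sec:D3} we assume that $\G$ is non-geometric and has an induced quadrangle, that $k\ge5$, and that $\theta_1\ne b-1$.} In particular $c\ge2$.

\begin{lem}\label{basic}
\begin{enumerate}[(i)]\itemsep0pt
\item $b_2\le h-d+1$, and $c_i-b_i\ge2c+2d-3$ for $i\ge3$.
\item $2d\le c+2$.
\item $h<\theta_1+1<b$ and $\theta_D<-2$.
\item If $i\ge1$ and $\theta_i\ne-3$, then $m_i\ge k/2$. If in addition $\theta_D=-3$, then $m_i\ge k$.
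\end{enumerate}
\end{lem}
\begin{proof}
(i) Lemma \ref{facts}(i) gives $c_i-b_i\ge i(a+2)-k$. Now use \eqref{par}.

(ii) (Cf.\ \cite[Lemma 2.2]{BGK}.) Let $xy_1zy_2$ be an induced quadrangle, and let $y_3\in\G_3(x)$ be adjacent to $z$. Then $\{y_1,y_2,y_3\}$ is a coclique in the local graph at $z$, and $y_1,y_2$ have at most $c-2$ common neighbours there. So $k\ge3(a+1)-(c-2)-2(c-1)$, and \eqref{par} gives the claim.

(iii) The bounds on $\theta_1$ come from Lemmas \ref{traces}(iii) and \ref{facts}(i). Since $F_2(-2)=-(h-d+1)<0$, the polynomial $F_2$ has a zero below $-2$.

(iv) Suppose that $m_i<k$ and apply Theorem \ref{terw}. By (iii), $b/(\theta_1+1)$ is not an integer, and $\theta_D$ is $-3$ or irrational. So $\theta_1$ and $\theta_D$ are conjugate, and in particular $\theta_D\ne-3$. A local graph then has two eigenvalues of multiplicity at least $k-m_i$, whence $m_i\ge k/2$. (This last step is also in \cite{BGK}.)
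\end{proof}

The next lemma is a clique argument in the manner of Bose \cite{Bose} and Metsch (see \cite[Section 9]{DKT}). Its second assertion disposes of the array $\{39,24,1;1,4,39\}$, which is excluded separately in \cite{BGK}.

\begin{lem}\label{abound}
We have $a\le\max\{5c-6,\,4c-1-2d\}$. If $\theta_D=-3$, then $a\le\max\{5c-7,\,4c-1-2d\}$.
\end{lem}
\begin{proof}
Put $\ell=c-1$ and $E=3(a+1)-k=2c+2d-6$. Then $E<3\ell$ by Lemma \ref{basic}(ii). Suppose that $a>4c-1-2d$ and $a+1\ge5\ell$, and let $\Delta$ be any local graph. The first inequality says $k<4(a+1)-6\ell$, so $\Delta$ has no coclique of size $4$. The second gives $k>2(a+1)$, so $\Delta$ has a coclique $\{y_1,y_2,y_3\}$. Note that a vertex of $\Delta$ outside a maximal clique has at most $\ell$ neighbours in that clique. Hence two maximal cliques of $\Delta$ share at most $\ell$ vertices.

The closed neighbourhoods of $y_1,y_2,y_3$ cover $\Delta$, and at most $E$ vertices are covered more than once. Let $K_i$ be the set of vertices covered only by the neighbourhood of $y_i$. It is a clique, as there is no coclique of size $4$. We have $|K_i|\ge a+1-2\ell\ge3\ell$ and $\sum|K_i|\ge k-E>9\ell$, so we may assume $|K_3|>3\ell$. Extend $K_i$ to a maximal clique $L_i$ of $\Delta$; then $L_i\cap K_j=\emptyset$ for $j\ne i$.

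Suppose that a vertex $z_0$ of $\Delta$ lies in no $L_i$. Since $|K_i|>i\ell$, we can successively choose $z_i\in K_i$ adjacent to none of $z_0,\dots,z_{i-1}$, for $i=1,2,3$. This gives a coclique of size $4$. Therefore $L_1,L_2,L_3$ cover $\Delta$, and every other maximal clique of $\Delta$ has at most $3\ell$ vertices.

If $a+1>5\ell$, then $|L_i|>3\ell$ for all $i$. The same is true if $\theta_D=-3$, because then the Delsarte bound forces $|L_i|=k/3$. In either case the $L_i$ are disjoint, since $|L_i\cup L_j|>(a+1-2\ell)+3\ell-\ell=a+1$ for $i\ne j$. So Lemma \ref{lines} applies, with $n=3$, to the maximal cliques of $\G$ that have more than $3\ell+1$ vertices. This contradicts the assumption that $\G$ is non-geometric.
\end{proof}

\section{Diameter at least 4}\label{sec:D4}

\begin{prop}\label{D4}
Under the assumptions of Section \ref{sec:quad}, we have $D=3$.
\end{prop}
\begin{proof}
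Suppose that $D\ge4$. By Theorem \ref{tables}(ii), it is enough to show $v\le4096$. Lemma \ref{abound} gives $a\le5c-4$, that is, $h\le4c-d$. Put $e=2c+2d-3$ and $W=k_3+\dots+k_D$. The sum $\sum_{i\ge3}k_i(c_i-b_i)$ telescopes to $k_2b_2$, so Lemma \ref{basic}(i) gives
\[W\le k_2b_2/e .\]

Suppose that $c\ge13$. Then $ce-hd\ge(c-d)^2+c(c-3)>0$, so $b_2/e\le gd/(ce)\le g/h$. Therefore $k_2+W\le2k(h+g)/c$. Lemmas \ref{traces}(i) and \ref{basic}(iv) now give
\[4+\tfrac{12}{13}(h+g)\ge2+h+d+g .\]
So $d<2$ and $g<26$. But $b_2\ge c$, whence $g\ge c^2/d>84$, a contradiction.

Hence $2\le c\le12$. Since $k\le13c-4$, $k_2<8k$, $b_2\le4c$ and $e\ge2c-2$, we obtain
\[v\le1+(13c-4)\Bigl(9+\frac{16c}{c-1}\Bigr)=325c+109+\frac{144}{c-1}<4096 .\qedhere\]
\end{proof}

\section{Diameter 3}\label{sec:D3}

Here $\theta_1,\theta_2,\theta_3$ are the zeros of $F_3=(x+3-g)F_2-b_2c(x+1)$, and $\theta_1>r_3=g-3$.

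\subsection{Smallest eigenvalue greater than $-3$}

\begin{prop}\label{irr}
Under the assumptions of Section \ref{sec:quad}, if $D=3$ and $\theta_3>-3$, then $\G$ is the Klein graph.
\end{prop}
\begin{proof}
By Lemma \ref{basic}(iii), $\theta_3$ is irrational. As $F_3(-2)=(g-1)(h-d+1)+b_2c>0$, we have $\theta_2>-2$. Evaluating $F_3$ at $-1$ gives
\begin{equation}\label{prod}
(\theta_1+1)(\theta_2+1)(\theta_3+1)=-b(g-2).
\end{equation}
We distinguish cases according to the conjugates of $\theta_3$.

\smallskip
\emph{Case 1: $\theta_1,\theta_2,\theta_3$ are conjugate.} Their common multiplicity $(k_1+k_2+k_3)/3$ divides $k_j$ for $j=1,2,3$, because $\tr A_j=0$. So $k_1=k_2=k_3$. Then $h=c/2$ and $b_2=c_3\ge c$, contrary to Lemma \ref{basic}(i).

\smallskip
\emph{Case 2: $\theta_3$ is conjugate to $\theta_2$, and $\theta_1$ is an integer.} Write $\theta_2=\alpha-2$ and $\theta_3=-\beta-2$, where $\alpha>0$ and $0<\beta<1$. Then $\sigma=\alpha-\beta$ and $\pi=\alpha\beta$ are integers. We have $(\theta_2+3)(\theta_3+3)=1+\sigma-\pi>0$, and $\tr A=0$ gives $\theta_2+\theta_3<0$. Thus
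\[1\le\pi\le\sigma\le3 .\]
In particular $\alpha>1$, so $g>2$ by \eqref{prod}. Now $\theta_1+1$ divides $b(g-2)$ and exceeds $g-2$, so it is not coprime to $b$. As $b/2<\theta_1+1<b$, this forces $b\ge6$.

Put $K=k+2\ge9$ and $B=b+1\ge7$. By Lemma \ref{traces}(ii),
\[\sum_{i=1}^3m_i(k-\theta_i)(b-1-\theta_i)(\theta_i+2)=0 .\]
The first term is positive. With $\tau=\sigma+2\pi/\sigma\le5$, the other two add up to $m_2$ times
\[\alpha(K-\alpha)(B-\alpha)-\beta(K+\beta)(B+\beta)=\sigma\Bigl((K-\tau)(B-\tau)-\pi-\frac{4\pi^2}{\sigma^2}\Bigr)\ge\sigma(8-3-4)>0 .\]
This is a contradiction.

\smallskip
\emph{Case 3: $\theta_3$ is conjugate to $\theta_1$, and $\theta_2$ is an integer.} Suppose that $\theta_2\ge0$. Then $\tr A=0$ gives $\theta_1+\theta_3\le-1$, so $\theta_1<2$ and $g\le4$. By \eqref{prod} and Lemma \ref{traces}(iii) we have $\theta_2+1<g-2$. Hence $\theta_2=0$, $g=4$ and $2b=(\theta_1+1)|\theta_3+1|<6$. But then $1=g-3<\theta_1<b-1\le1$, which is absurd.

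So $\theta_2=-1$ and $g=2$. From $d_3>0$ we get $b_2c<2d\le c+2$. Thus $b_2=1$ and $c_3=k$, so $\G$ is antipodal. By \eqref{anti}, $a=c$ and $k=\theta_3^2<9$, so $b+c\le7$. Also $k_3=b/c$ is an integer, and $1\le h-d+1=b-3$. Hence $(b,c)=(4,2)$, and the array is $\{7,4,1;1,2,7\}$.
\end{proof}

\subsection{Smallest eigenvalue $-3$}

\begin{prop}\label{rat}
Under the assumptions of Section \ref{sec:quad}, if $D=3$ and $\theta_3=-3$, then $\G$ has intersection array $\{3s,2s,1;1,2,3s\}$ with $s\in\{3,5,6\}$.
\end{prop}
\begin{proof}
\emph{Step 1: the shape of the array.} We have $gd=b_2c$, since $d_3=0$. The rational number $w_2(-3)=2d/c$ is an eigenvalue of $I+A+A_2$, so it is an integer. By Lemma \ref{basic}(ii), either $2d=c$ or $c=d=2$. In the second case $h=a\le3$ by Lemma \ref{abound}, so $b_2\le h-1\le2$, while $c_3=k+3-2b_2\le k$. This leaves only $\{10,6,2;1,2,9\}$, for which $k_3$ is not an integer.

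So $2d=c$. Put $s=a-c+3$, $t=b_2$ and $p=s+1-t$. Then $h+d=s+1$ and $g=2t$, and the array is
\[\{3s,\ 2s+2-c,\ t;\ 1,\ c,\ 3p\},\qquad\text{with}\quad k_3=\frac{sbt}{cp}.\]
Lemma \ref{basic}(i) says that $p\ge c-1$. If equality held, then $F_2(b-1)=bt$ and $F_3(b-1)=0$, contrary to $\theta_1<b-1$. Together with Lemma \ref{abound}, this gives
\begin{equation}\label{range}
p\ge c,\qquad s\le6\ \text{ if }c=2,\qquad s\le4c-4\ \text{ if }c\ge3 .
\end{equation}

\emph{Step 2: the trace.} Lemmas \ref{traces}(i) and \ref{basic}(iv) give $3(k_2+k_3)\ge k(h+d+g)$, that is,
\begin{equation}\label{tr3}
6p^2+8pt+2t^2\ge c\,(p^2+3pt+3p+t).
\end{equation}
Suppose that $c\ge5$. By \eqref{range} we have $t<3p$, so $6p+14t>c(p+3t+3)$. Then $c=5$ and $p>t+15$, whereas $p+t\le17$. So $c\le4$.

If $c=4$, then \eqref{tr3} reads $(p-t)^2\ge6p+2t$, where $p\ge4$ and $p+t\le13$. It follows that $t=1$ and $9\le s\le12$, or $t=2$ and $s\in\{11,12\}$. If $c=3$, then $s$ is even, because $ka=3s^2$ is even.

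\smallskip
\emph{Step 3: the multiplicity of $-3$.} The values of $v_0,\dots,v_3$ at $-3$ are $1,-3,3,-1$. By \cite[Theorem 4.1.4]{BCN}, $m_3=v/S$, where $S=1+9/k+9/k_2+1/k_3$. Put
\[P=6(s+1)(p-1)k_3,\qquad Q=2t(s+3)-c(t-1).\]
Substitution gives $cpk_3S=(s+1)Q$ and $cp(v-k_3S)=6(s+1)^2(p-1)$. So $m_3=k_3+P/Q$, and $Q$ divides $P$.

For $t\ge2$, the following are all the parameters allowed by \eqref{range} and Step 2 for which $k_3$ is an integer.
\[\small\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccc|cccc|cc}
c&2&2&2&2&2&2&2&3&3&3&3&4&4\\
s&3&4&5&5&6&6&6&8&8&8&8&11&12\\
t&2&3&3&4&3&4&5&3&4&5&6&2&2\\\hline
k_3&9&24&25&50&27&48&90&20&32&50&80&11&12\\
P&216&720&1800&1800&3402&4032&3780&5400&6912&8100&8640&7128&9360\\
Q&22&38&44&58&50&66&82&60&79&98&117&52&56
\end{array}
\]
Only for $(c,s,t)=(3,8,3)$ does $Q$ divide $P$. There $v=165$, $m_3=110$, $\theta_1=9$ and $\theta_2=2$, so $\tr A=0$ gives $7m_1=198$, which is impossible.

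Hence $t=1$. Now $k_3=b/c$, and the divisibility condition becomes $s+3\mid24k_3$. For $c=2$ we have $k_3=s\ge2$, and we get $s\in\{3,5,6\}$. For $c\ge3$ the candidates are $(c,s,k_3)=(3,8,5)$, $(4,9,4)$, $(4,11,5)$, and only the second satisfies the condition.

\smallskip
\emph{Step 4: the array $\{27,16,1;1,4,27\}$.} This is a case of the multiplicity bound of Godsil and Koolen \cite{GK}, which we check directly. We have $\theta_1=9$, $m_1=28$ and $(u_1,u_2,u_3)=(\frac13,-\frac1{12},-\frac14)$. The vectors $\bar y$ with $y\in\G_1(x)$ have Gram matrix $(13I+5A'-J)/12$, where $A'$ is the adjacency matrix of the local graph. Since $-13/5$ is not an eigenvalue of $A'$, their differences span a space of dimension $26$. This space is orthogonal to the five vectors $\bar z$ with $z\in\{x\}\cup\G_3(x)$, which span a space of dimension $4$. So $m_1\ge30$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

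\begin{proof}
By Theorem \ref{known}(i) we may assume $k\ge5$, and by Proposition \ref{c1} we may assume $c\ge2$. Then $k\le3a+4$ by \eqref{par}. If $\G$ has no induced quadrangle, or if $\theta_1=b-1$, then Theorem \ref{known}(iii) or (iv) applies. Otherwise the assumptions of Section \ref{sec:quad} hold. Then $D=3$ by Proposition \ref{D4}, and Propositions \ref{irr} and \ref{rat} give (o), (p), (r) or (s).
\end{proof}

{\bf Remark:} Brouwer and Neumaier \cite{BN} showed that a connected, non-complete, $a$-regular graph in which non-adjacent vertices have at most one common neighbour has at least $a(a+3)/2$ vertices. For the array $\{18,12,1;1,2,18\}$ we have $c=2$ and $a(a+3)/2=20>k$. So every local graph is a disjoint union of three copies of $K_6$ (compare \cite[Lemma 4.3]{BGK}), and $\G$ is geometric by Lemma \ref{lines}. Thus case (s) can be deleted from Theorem \ref{main}.

\end{document}
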